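\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\e{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Optimal Contrast Dependence in Large-Scale Lipschitz Estimates\\ for Periodic Systems of Elasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the order of the best constant in the large-scale interior Lipschitz estimate for every periodic two-phase elastic composite with Lipschitz interface. Neither phase is assumed to be connected or to consist of bounded inclusions. If the contrast is $\delta^2\ge 1$, the best constant for the averages of $|\nabla u|^2$ is comparable to $\delta^{d-k}$, where $k$ is the least number of independent periods of an unbounded component of the stiff phase ($k=d$ if there is no such component). This characterizes the geometries for which the estimate is uniform in the contrast. For arbitrary measurable periodic coefficients with ellipticity ratio $\delta^2$ we obtain the bound $C_d\,\delta^{d-1}$, which is also optimal.

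\medskip
\noindent{\it MR (2020) Subject Classification}: 35B27; 35J47; 74Q05.
\end{abstract}

\section{Introduction}

We study how the large-scale regularity of a periodic elastic composite depends on the contrast between its two phases and on their geometry. Let $d\ge2$, let $F\subset\R^d$ be a 1-periodic open set, and let $\omega=\R^d\setminus\overline F$. We assume that both sets are nonempty and that $F$ is Lipschitz, that is, near each boundary point it is the region on one side of a Lipschitz graph. Nothing else is required of $F$. For $0<\delta<\infty$ consider
\[
\mathcal L_\delta=-\operatorname{div}(\Lambda_{\delta^2}A\nabla),\qquad \Lambda_{\delta^2}=\delta^2\ \text{ in }F,\qquad \Lambda_{\delta^2}=1\ \text{ in }\omega .
\]
The tensor $A=(a_{ij}^{\alpha\beta}(x))$ is real, measurable and 1-periodic, and satisfies
\begin{equation}\label{ell}
a_{ij}^{\alpha\beta}=a_{ji}^{\beta\alpha}=a_{\alpha j}^{i\beta},\qquad
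\kappa_1|\xi|^2\le A\xi\cdot\xi\le\kappa_2|\xi|^2\quad\text{for symmetric }\xi\in\R^{d\times d},
\end{equation}
with $\kappa_1,\kappa_2>0$. Thus $A\nabla u\cdot\nabla v=ADu\cdot Dv$, where $Du=(\nabla u+(\nabla u)^T)/2$.

We say that $u\in H^1(\Omega;\R^d)$ solves $\mathcal L_\infty(u)=0$ in $\Omega$ if, for every $v\in H^1$ with compact support in $\Omega$,
\begin{equation}\label{inf}
\int_F ADu\cdot Dv=0,\qquad\text{and}\qquad \int_\omega ADu\cdot Dv=0\ \text{ whenever }Dv=0\text{ in }F .
\end{equation}
Interchanging $F$ and $\omega$ turns $\mathcal L_\delta$ into a multiple of $\mathcal L_{1/\delta}$, and we use this interchange to define $\mathcal L_0$. These definitions include the solutions for rigid and soft inclusions considered in \cite{Shen}.

Write $Q_R=(-R/2,R/2)^d$. For solutions of $\mathcal L_\delta(u)=0$ in $Q_R$, $R\ge1$, the estimates in question are
\begin{equation}\label{Lip}
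\sup_{1\le r\le R}\fint_{Q_r}|\nabla u|^2\le\mathcal C\fint_{Q_R}|\nabla u|^2,
\qquad
\sup_{1\le r\le R}\fint_{Q_r}|Du|^2\le\mathcal C\fint_{Q_R}|Du|^2 .
\end{equation}
Let $\mathcal C(\delta)\in[1,\infty]$ be the least constant for which \eqref{Lip} holds for all $R$ and all solutions.

For fixed $0<\delta<\infty$, estimates of this type go back to Avellaneda and Lin \cite{AL}. Uniform bounds for soft inclusions were obtained by Yeh \cite{Yeh} for scalar equations and by Russell \cite{Russell} for elasticity. The closest earlier result is due to Shen \cite[Theorem 1.1]{Shen}. Adapting the difference method of Armstrong, Kuusi and Smart \cite{AKS}, he proved that $\mathcal C(\delta)$ is bounded on $[0,\infty]$ when $\omega$ is connected and $F$ consists of bounded, separated Lipschitz inclusions. Later work treats the Dirichlet boundary \cite{FJ}, rigid inclusions with traction data \cite{LD}, incompressible inclusions \cite{Wang}, and random rigid particles \cite{DG}, always for bounded inclusions in a connected matrix. For thin conducting rods, pointwise estimates away from the rods were proved in \cite{BCN}. The coarse-graining theory (see \cite{AKL,Lohi}) applies to much more general coefficients, but it works above a length scale that grows with the contrast, whereas $r$ in \eqref{Lip} goes down to the period.

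It turns out that the order of $\mathcal C(\delta)$ is determined by one integer for each phase. For a connected component $G$ of $F$, let
\[
L_G=\{z\in\Z^d:\ G+z=G\},
\]
and call the rank of this lattice the \emph{rank} of $G$. Bounded inclusions have rank $0$, fibers have rank $1$, and plates or planar grids have rank $2$. Let $k(F)$ be the least positive rank of a component of $F$, with $k(F)=d$ if all components are bounded. Define $k(\omega)$ in the same way.

\begin{thm}\label{T1}
Let $1\le\delta\le\infty$ and $k=k(F)$. If $u\in H^1(Q_R;\R^d)$ solves $\mathcal L_\delta(u)=0$ in $Q_R$ for some $R\ge1$, then \eqref{Lip} holds with
\[
\mathcal C=C\min(R,\delta)^{d-k},
\]
where $C$ depends only on $d$, $\kappa_1$, $\kappa_2$ and $F$.
\end{thm}

The bound is attained for every $F$ and every $A$.

\begin{thm}\label{T2}
Let $1\le\delta\le\infty$ and $k=k(F)<d$. There are positive constants $c,C,R_0$, depending only on $d$, $\kappa_1$, $\kappa_2$ and $F$, such that for each finite $R\in[R_0,c\delta]$ some solution of $\mathcal L_\delta(u)=0$ in $Q_R$ satisfies
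\[
\int_{Q_1}|Du|^2\ge c\qquad\text{and}\qquad\int_{Q_R}|\nabla u|^2\le CR^k .
\]
If $\delta<\infty$, it also satisfies $\int_{Q_R}\Lambda_{\delta^2}|Du|^2\le CR^k$.
\end{thm}

Taking $R=c\delta$ (or $R\to\infty$ if $\delta=\infty$), and interchanging the phases when $\delta\le1$, we obtain the following.

\begin{cor}\label{Cor}
Up to factors independent of $\delta$, and with the convention $\infty^0=1$,
\[
\mathcal C(\delta)\approx\delta^{\,d-k(F)}\quad\text{for }1\le\delta\le\infty,\qquad
\mathcal C(\delta)\approx(1/\delta)^{d-k(\omega)}\quad\text{for }0\le\delta\le1 .
\]
In particular, \eqref{Lip} holds uniformly in $\delta$ if and only if every component of $F$ and of $\omega$ is bounded or has rank $d$.
\end{cor}

In the setting of \cite{Shen} one has $k(F)=k(\omega)=d$, so the theorem of that paper is a special case. (There the right-hand sides are taken over $Q_R\cap\omega$; that form follows from \eqref{Lip} by \cite[Remark 2.4]{Shen}.) The corollary also gives uniform estimates for bicontinuous composites, for any number of interpenetrating networks of rank $d$, and for nested inclusions.

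Our last theorem dispenses with all geometric hypotheses.

\begin{thm}\label{T3}
Let $A$ be measurable and 1-periodic and satisfy \eqref{ell}. Let $u\in H^1(Q_R;\R^d)$ solve $\operatorname{div}(A\nabla u)=0$ in $Q_R$, $R\ge1$. If $e(u)$ is any one of $|\nabla u|^2$, $|Du|^2$ and $ADu\cdot Du$, then
\[
\sup_{1\le r\le R}\fint_{Q_r}e(u)\le C_d\Big(\frac{\kappa_2}{\kappa_1}\Big)^{\frac{d-1}2}\fint_{Q_R}e(u),
\]
where $C_d$ depends only on $d$.
\end{thm}

Applied to $\Lambda_{\delta^2}A$, this gives $\mathcal C(\delta)\le C\delta^{d-1}$ for $1\le \delta<\infty$ and every measurable periodic set $F$, with $C$ independent of $F$. Touching inclusions and checkerboards are allowed. The exponent cannot be lowered for any of the three densities, by Theorem \ref{T2} for $F=\{(x_1,x'):\dist(x',\Z^{d-1})<1/4\}$. We do not identify the order of $\mathcal C(\delta)$ for an individual non-Lipschitz set, and we do not claim that Theorem \ref{T1} is sharp for each fixed $R\gg\delta$.

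Theorem \ref{T1} is deduced from a mean value formula: up to an exponentially small error, a solution equals a weighted sum of its integer translates (Theorem \ref{MV}). The weights are scalars, so the formula can be estimated in unweighted norms. They are built from a determinant $P(\zeta)$ whose zeros are the complex quasimomenta of Bloch solutions. This description of the Fermi surface comes from Floquet theory (see \cite{Kuchment}); what we need is to make it uniform in $\delta$. The ranks enter through a zero-free region for $P$, which we obtain with a test function modeled on the Kirchhoff--Love ansatz for plates.

The proof of Theorem \ref{T3} is independent of this. It combines translation invariance with a Hilbert--Schmidt bound for the restriction of solutions to a smaller ball, an idea used for annealed estimates of Green functions by Conlon, Giunti and Otto \cite{CGO}. To find the sharp size of the Hilbert--Schmidt norm, we differentiate a Gram matrix in the radius and use eigenvalues of spheres, in the spirit of Li and Wang \cite{LW}. For another use of spheres to gain a dimension, see \cite{BS}.

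Section \ref{S2} collects geometric facts and Korn inequalities. Section \ref{S3} locates the Bloch solutions, and Section \ref{S4} constructs $P$. Theorems \ref{T1}, \ref{T2} and \ref{T3} are proved in Sections \ref{S5}, \ref{S6} and \ref{S7}, respectively.

We write $Y=Q_1$ and $Q(x,R)=x+Q_R$, and $\mathcal R$ denotes the space of rigid displacements. The dot product is bilinear, also for complex vectors. In Sections \ref{S2}--\ref{S6} we assume $1\le\delta\le\infty$, and the constants $C,c>0$ depend only on $d$, $\kappa_1$, $\kappa_2$ and $F$.

\section{Preliminaries}\label{S2}

Each point of $\overline F$ has a neighborhood that meets $F$ in a bounded Lipschitz domain. By periodicity and compactness, only finitely many components of $F$ meet $\overline Y$, and distinct components are at distance at least some $c_0>0$. For a component $G$, the set of $z\in\Z^d$ such that $G-z$ meets $\overline Y$ is therefore a finite union of cosets of $L_G$. Hence $G\subset L_G+Q_C$. In particular, $G$ is bounded exactly when its rank is zero.

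Let $F_u$ be the union of the unbounded components, and let $\mathcal G$ be a finite set of representatives of them modulo integer translations. Put $\mathcal G_*=\mathcal G\cup\{\R^d\}$, with $L_{\R^d}=\Z^d$. We write $k_G$ for the rank of $L_G$, and $\pi_G$ for the orthogonal projection onto its span. Note that $k(F)=\min_{G\in\mathcal G_*}k_G$.

For $G\in\mathcal G_*$ fix a basis $z_1,\dots,z_{k_G}$ of $L_G$ and a ball $B_G\subset G$. Choose a connected set $W_G\subset G$ which is a finite union of bounded Lipschitz domains, contains $B_G$ and all $B_G+z_j$, and satisfies $W_G+L_G=G$. To obtain one, cover $\overline{G\cap Q_C}$ by finitely many of the neighborhoods above and add finitely many balls. Korn's inequality \cite[Chapter I]{OSY}, applied on the overlapping pieces, gives
\begin{equation}\label{Korn}
\|v-\phi_v\|_{H^1(W)}\le C\|Dv\|_{L^2(W)}
\end{equation}
when $W=W_G$ or $W$ is a bounded component of $F$. Here $\phi_v$ is the $L^2(W)$ projection of $v$ onto $\mathcal R$.

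We need three auxiliary objects. First, fix $\chi\in C_0^\infty(Q_2)$ with $\sum_{z\in\Z^d}\chi(\cdot-z)=1$.

Second, for each component $G$, mollify the indicator of the $c_0/6$-neighborhood of $G$ with a fixed kernel. This gives a smooth function $\psi_G$ that equals $1$ on $G$, is supported within distance $c_0/3$ of $G$, and satisfies $\psi_{G+z}=\psi_G(\cdot-z)$. Choose points $x_G\in G$ with $x_{G+z}-x_G-z\in L_G$, and set
\[
y(x)=\sum_G\psi_G(x)(I-\pi_G)(x-x_G),\qquad\Phi(x)=x-y(x),
\]
where the sum runs over all components. Then $y$ is smooth and 1-periodic, and
\begin{equation}\label{Phi}
\nabla\Phi=\pi_G\quad\text{in each component }G .
\end{equation}

Third, let $X=H^1(\R^d;\R^d)$. For $v\in X$, define $v^\flat\in H^1(F)$ by $v^\flat=v$ in $F_u$ and $v^\flat=v-\phi_v$ in each bounded component. Extend $\chi v^\flat$ from $F$ to a function supported in $Q_3$ by a fixed bounded linear extension operator. Do the same for every $\chi(\cdot-z)v^\flat$, using the translated operator, and call the sum $Ev$. Then $E$ is a bounded projection on $X$ that commutes with integer translations. It has \emph{finite range}: the restriction of $Ev$ to $Q(x,1)$ depends only on $v$ in $Q(x,C)$. Moreover,
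\begin{equation}\label{E}
\begin{gathered}
D(Ev)=Dv\ \text{ in }F,\qquad Ev=v\ \text{ in }F_u,\\
\|Ev\|_X\le C\big(\|Dv\|_{L^2(F)}+\|v\|_{H^1(F_u)}\big).
\end{gathered}
\end{equation}

We call $w\in H^1_{\rm loc}(\R^d;\C^d)$ a \emph{Bloch function} with quasimomentum $\zeta\in\C^d$ if $w(x+z)=e^{i\zeta\cdot z}w(x)$ for all $z\in\Z^d$. For $G\in\mathcal G_*$ and $\theta\in\R^d$, put
\[
Z_G=\{\theta:\ \theta\cdot z\in2\pi\Z\text{ for all }z\in L_G\},\qquad d_G(\theta)=\dist(\theta,Z_G).
\]
We abbreviate $d_0=d_{\R^d}=\dist(\cdot,2\pi\Z^d)$, and write $\|\cdot\|_G$ for the norm of $L^2(Y\cap(G+\Z^d))$.

\begin{lemma}\label{BK}
Let $w$ be a Bloch function with quasimomentum $\zeta=\theta+i\eta$, $|\eta|\le1$. Then, for $G\in\mathcal G_*$,
\begin{equation}\label{BK1}
d_G(\theta)\big(\|\pi_Gw\|_G+\|\nabla w\|_G\big)+d_G(\theta)^2\|w\|_G\le C\|Dw\|_G .
\end{equation}
In particular, $d_0(\theta)\|w\|_{H^1(Y)}\le C\|Dw\|_{L^2(Y)}$.
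\end{lemma}

\begin{proof}
On Bloch functions with $|\eta|\le 1$, the norm $\|\cdot\|_G$ is comparable to that of $L^2(W_G)$. Put $\lambda_j=e^{i\zeta\cdot z_j}$ and $\sigma=\max_j|1-\lambda_j|$. The distance from $1$ to the ray of argument $\theta\cdot z_j$ is at least $c\dist(\theta\cdot z_j,2\pi\Z)$. Hence $c\,d_G(\theta)\le\sigma\le C$.

Let $\e=\|Dw\|_G$. By \eqref{Korn} there is $\phi(x)=b+Mx$, with $M^T=-M$, such that $\|w-\phi\|_{H^1(W_G)}\le C\e$. Since $w(\cdot+z_j)=\lambda_jw$, the affine function $\phi(\cdot+z_j)-\lambda_j\phi$ is $O(\e)$ in $L^2(B_G)$. Therefore
\[
|(1-\lambda_j)M|+|(1-\lambda_j)b+Mz_j|\le C\e .
\]
This gives $\sigma|M|\le C\e$, and then $\sigma^2|b|\le C\e$. Since $M$ is skew-symmetric, it also gives
\[
|(1-\lambda_j)\,b\cdot z_l+(1-\lambda_l)\,b\cdot z_j|\le C\e\quad\text{for all }j,l .
\]
Choose $j$ with $|1-\lambda_j|=\sigma$. Taking first $l=j$ and then any $l$, we find $\sigma|\pi_Gb|\le C\e$. The three bounds imply \eqref{BK1}. The last assertion is the case $G=\R^d$, where $\pi_G=I$.
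\end{proof}

\begin{remark}
It is left open in \cite[Section 1]{Shen} whether the Caccioppoli inequality holds uniformly for stiff inclusions. It does, because one can use a cut-off function that is constant on each inclusion, a device familiar from the theory of rigid particles (cf.\ \cite{DG}). Suppose that all components of $F$ are bounded, that $1\le\delta<\infty$, and that $\mathcal L_\delta(u)=0$ in $Q_R$ with $R$ large. Let $\varphi=\varphi_0(\Phi/R)$, where $\varphi_0\in C_0^\infty(Q_{5/6})$ equals $1$ on $Q_{2/3}$. By \eqref{Phi}, $\nabla\varphi=0$ in $F$. Testing with $\varphi^2u$ gives
\[
\int\Lambda_{\delta^2}|Du|^2\varphi^2\le CR^{-2}\int_{Q_R\cap\omega}|u|^2 .
\]
Korn's inequality then yields $\int_{Q_{R/2}}|\nabla u|^2\le CR^{-2}\int_{Q_R}|u|^2$, with $C$ independent of $\delta$.
\end{remark}

\section{Bloch solutions}\label{S3}

The geometry and the contrast enter the proof through the function
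\begin{equation}\label{rho}
\rho(\theta)=\min_{G\in\mathcal G_*}\max\big\{d_G(\theta),\ \delta^{-1}d_0(\theta)\big\}.
\end{equation}
It is 1-Lipschitz, $2\pi\Z^d$-periodic and nonincreasing in $\delta$, and $\rho\le d_0\le C$.

Only finitely many of the $(d-k_G)$-dimensional affine subspaces that make up $Z_G$ come near $\mathbb T=[-\pi,\pi]^d$, and $d_0(\theta)=|\theta|$ on $\mathbb T$. Hence, for $R\ge1$ and $s\ge1/R$,
\begin{equation}\label{meas}
|\{\theta\in\mathbb T:\rho(\theta)\le s\}|\le C\sum_{G\in\mathcal G_*}s^{k_G}\min(1,\delta s)^{d-k_G}\le Cs^d\min(R,\delta)^{d-k(F)} .
\end{equation}

\begin{lemma}\label{free}
There is $\e_0>0$, independent of $\delta\in[1,\infty)$, with the following property. Let $w$ be a Bloch function with quasimomentum $\theta+i\eta$ such that $\mathcal L_\delta(w)=0$ in $\R^d$. If $\rho(\theta)>0$ and $|\eta|\le\e_0\rho(\theta)$, then $w=0$.
\end{lemma}

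\begin{proof}
We may assume that $|\eta|\le1$. Let
\[
\varphi=e^{2\eta\cdot\Phi},\qquad v=\varphi\overline w-(y\cdot\overline w)\nabla\varphi .
\]
Then $v$ is a Bloch function with quasimomentum $-(\theta+i\eta)$. Testing the equation with $\chi v$ and summing over cells, we obtain
\begin{equation}\label{cell}
\int_Y\Lambda_{\delta^2}ADw\cdot Dv=0 .
\end{equation}
If $\odot$ denotes the symmetric tensor product, then
\[
Dv-\varphi D\overline w=\nabla\varphi\odot\big(\overline w-\nabla(y\cdot\overline w)\big)-(y\cdot\overline w)\nabla^2\varphi .
\]
In $Y$ the right-hand side is bounded by $C|\eta|(|w|+|\nabla w|)$. By \eqref{Phi}, it vanishes in the bounded components of $F$. In $G+\Z^d$, with $G\in\mathcal G$, \eqref{Phi} gives
\[
\overline w-\nabla(y\cdot\overline w)=\pi_G\overline w-\sum_jy_j\nabla\overline w_j,\qquad\nabla^2\varphi=4\varphi\,\pi_G\eta\otimes\pi_G\eta .
\]
Let $\mathcal E^2=\|Dw\|_{L^2(Y)}^2+\delta^2\|Dw\|_{L^2(Y\cap F)}^2$. Since $\varphi\approx1$ in $Y$, \eqref{cell} and the Cauchy inequality imply
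\begin{equation}\label{en}
\mathcal E\le C|\eta|\,\|w\|_{H^1(Y)}+C\delta\sum_{G\in\mathcal G}\Big\{|\eta|\big(\|\pi_Gw\|_G+\|\nabla w\|_G\big)+|\eta|^2\|w\|_G\Big\}.
\end{equation}

We claim that each term on the right is at most $C\e_0\mathcal E$. For the first term, this follows from $|\eta|\le\e_0d_0(\theta)$ and Lemma \ref{BK}. For $G\in\mathcal G$, \eqref{rho} leaves two possibilities. If $|\eta|\le\e_0d_G(\theta)$, then by \eqref{BK1} the corresponding term is at most $C\e_0\delta\|Dw\|_G\le C\e_0\mathcal E$. If $\delta|\eta|\le\e_0d_0(\theta)$, it is at most $C\e_0d_0(\theta)\|w\|_{H^1(Y)}\le C\e_0\mathcal E$.

Thus $\mathcal E=0$ when $\e_0$ is small. Since $d_0(\theta)>0$, Lemma \ref{BK} gives $w=0$.
\end{proof}

\section{A scalar convolution equation}\label{S4}

For a sequence $p$ on $\Z^d$ and a function $v$ on $\R^d$ or $\Z^d$, write
\[
p*v=\sum_zp(z)v(\cdot-z),\qquad\widehat p(\zeta)=\sum_zp(z)e^{-i\zeta\cdot z}.
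\]
Fix $\theta_0\in\R^d$ outside all the sets $Z_G$, $G\in\mathcal G_*$. This section is devoted to the following theorem.

\begin{thm}\label{ann}
For each $1\le\delta\le\infty$ there is a scalar sequence $p$, with $|p(z)|\le Ce^{-c|z|}$, such that $P=\widehat p$ has these properties.
\begin{enumerate}
\item[(i)] $P$ is holomorphic and $|P|\le C$ in a strip $|\operatorname{Im}\zeta|<c_1$, with $c_1$ independent of $\delta$, and $|P(\theta_0)|\ge c$.
\item[(ii)] $P(\zeta)\ne0$ whenever $|\zeta-\theta|<c\rho(\theta)$ for some $\theta\in\R^d$.
\item[(iii)] Let $\mathcal L_\delta(u)=0$ in $Q_R$, with $R\ge C$. Then there is $v\in X$ such that $v=u$ in $Q_{R-1}$, $\|v\|_X\le C\|u\|_{H^1(Q_R)}$, and
\[
\|p*v\|_{H^1(Q_{R/2})}\le Ce^{-cR}\|u\|_{H^1(Q_R)} .
\]
\end{enumerate}
\end{thm}

We first rescale the test functions so that the equation depends regularly on $t=\delta^{-2}\in[0,1]$. Let $a_S(u,v)=\int_SADu\cdot Dv$, and define
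\[
J_t=I-E+tE,\qquad T_t(u,v)=a_\omega(u,J_tv)+a_F(u,v).
\]
By \eqref{E}, $D(J_tv)=tDv$ in $F$. So, for $t>0$,
\begin{equation}\label{T}
T_t(u,v)=\int\Lambda_{\delta^2}ADu\cdot D(J_tv),\qquad J_t^{-1}=I-E+t^{-1}E .
\end{equation}
It follows from \eqref{T}, or from \eqref{inf} if $t=0$, that a solution $u$ in $Q_R$ satisfies $T_t(u,v)=0$ for all $v$ supported in $Q_{R-C}$.

Next we make $T_t$ invertible by adding finitely many terms per cell. Let $(W_j,\phi_j)$, $1\le j\le N$, list all pairs consisting of a set $W_G$, $G\in\mathcal G_*$, and an element of a fixed basis of $\mathcal R$. We list first those with $G\in\mathcal G$, for $j\le N_1$. For $z\in\Z^d$, put $\ell_{z,j}(u)=\int_{W_j}u(x+z)\cdot\phi_j(x)\,dx$, and let
\[
b_F=a_F+\sum_z\sum_{j\le N_1}\ell_{z,j}\otimes\ell_{z,j},\qquad
b_\omega=a_\omega+\sum_z\sum_{j>N_1}\ell_{z,j}\otimes\ell_{z,j}.
\]
Summing \eqref{Korn} over integer translates and using \eqref{E}, we get
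\begin{equation}\label{coer}
b_F(u,v)=b_F(Eu,Ev),\qquad b_F(v,v)\ge c\|Ev\|_X^2,\qquad(b_\omega+b_F)(v,v)\ge c\|v\|_X^2 .
\end{equation}
Define
\begin{equation}\label{B}
\mathcal B_t(u,v)=b_\omega(u,J_tv)+b_F(u,v)=T_t(u,v)+\sum_{z,j}\ell_{z,j}(u)\,\ell'_{z,j}(v),
\end{equation}
where $\ell'_{z,j}=\ell_{z,j}$ for $j\le N_1$, and $\ell'_{z,j}=\ell_{z,j}\circ J_t$ for $j>N_1$. We regard $\mathcal B_t$ as the operator $u\mapsto\mathcal B_t(u,\cdot)$ from $X$ to $X^*$. It is uniformly bounded, is affine in $t$, has finite range, and commutes with integer translations.

\begin{lemma}\label{decay}
For $0\le t\le1$, the operator $\mathcal B_t$ is invertible and $\|\mathcal B_t^{-1}\|\le C$. If $U$ is closed and $f\in X^*$ vanishes on functions supported outside $U$, then
\[
\|\mathcal B_t^{-1}f\|_{H^1(Y+z)}\le Ce^{-c\dist(z,U)}\|f\|_{X^*}.
\]
\end{lemma}

\begin{proof}
Write $u=u_0+u_1$ and $v=v_0+v_1$ according to $X=\ker E\oplus EX$. Then
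\[
\mathcal B_0(u,v)=b_\omega(u_0+u_1,v_0)+b_F(u_1,v_1).
\]
This form is block triangular, and its diagonal blocks are coercive by \eqref{coer}. Hence $\|\mathcal B_0^{-1}\|\le C$, and a Neumann series gives the same bound for $t\le c$. For $t\ge c$, use the identity $\mathcal B_t(u,v)=(b_\omega+t^{-1}b_F)(u,J_tv)$, the Lax--Milgram theorem, and $\|J_t^{-1}\|\le C/t$.

The decay follows by the Combes--Thomas argument. Let $g$ be bounded with $|\nabla g|\le\e\le 1$, and set $\mathcal B^g(u,v)=\mathcal B_t(e^{-g}u,e^gv)$. Then
\[
\mathcal B^g(u,v)=\sum_z\mathcal B_t\big(e^{g(z)-g}u,\ e^{g-g(z)}\chi(\cdot-z)v\big).
\]
The term with index $z$ involves only $Q(z,C)$, where $e^{\pm(g-g(z))}-1$ is $O(\e)$ in $W^{1,\infty}$. So $\|\mathcal B^g-\mathcal B_t\|\le C\e$, and $\mathcal B^g$ has a uniformly bounded inverse for a fixed small $\e$. Now take $g=\e\min\{(\dist(\cdot,U)-1)_+,M\}$ and $h=\mathcal B_t^{-1}f$. Then $\mathcal B^g(e^gh,v)=f(e^gv)=f(v)$, so $\|e^gh\|_X\le C\|f\|_{X^*}$. Let $M\to\infty$.
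\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{ann}]
Let $g_j=\mathcal B_t^{-1}\ell'_{0,j}$ and $\Gamma_{ij}(z)=\ell_{z,i}(g_j)$. By Lemma \ref{decay}, $\|g_j\|_{H^1(Y+z)}+|\Gamma(z)|\le Ce^{-c|z|}$. Define sequences $p$ and $q$ by
\[
\widehat p=P=\det(I-\widehat\Gamma),\qquad\widehat q=\operatorname{adj}(I-\widehat\Gamma).
\]
They are finite sums of convolutions of exponentially decaying sequences, so $|p(z)|+|q(z)|\le Ce^{-c|z|}$. In particular $P$ is holomorphic and bounded in a fixed strip, which we choose so narrow that all the series below converge. Since $\mathcal B_t^{-1}$ is continuous in $t$, so is $P$, locally uniformly in the strip.

\medskip\noindent{\bf Step 1: proof of (iii).}
Let $v=\varphi u$, where $\varphi\in C_0^\infty(Q_R)$ equals $1$ in $Q_{R-1}$ and $|\varphi|+|\nabla\varphi|\le C$. The functional $f=T_t(v,\cdot)$ has norm at most $C\|u\|_{H^1(Q_R)}$, and it vanishes on functions supported in $Q_{R-C}$. Put
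\[
h=\mathcal B_t^{-1}f,\qquad V_j(z)=\ell_{z,j}(v),\qquad H_j(z)=\ell_{z,j}(h).
\]
By \eqref{B}, $v=h+\sum_jV_j*g_j$. Applying $\ell_{z,i}$ gives $V-\Gamma*V=H$, and hence $p*V=q*H$. Consequently,
\[
p*v=p*h+\sum_j(q*H)_j*g_j .
\]
By Lemma \ref{decay}, $h$ and $H$ decay exponentially with the distance to $\R^d\setminus Q_{R-C}$. Convolution with $p$, $q$ or $g_j$ preserves this property, with a smaller rate. This proves (iii).

\medskip\noindent{\bf Step 2: eigenvalues of $\widehat\Gamma$.}
Let $t>0$, and suppose that $\widehat\Gamma(\zeta)\xi=\lambda\xi$ with $\xi\ne0$ and $\lambda\ne0$. Then
\[
w=\sum_{z,j}e^{i\zeta\cdot z}\xi_j\,g_j(\cdot-z)
\]
is a Bloch function with quasimomentum $\zeta$, and $\ell_{z,j}(w)=\lambda e^{i\zeta\cdot z}\xi_j$. In particular $w\ne0$. For compactly supported $v$ we have $\mathcal B_t(w,v)=\lambda^{-1}\sum_{z,j}\ell_{z,j}(w)\ell'_{z,j}(v)$. Replace $v$ by $J_t^{-1}v$, and use \eqref{E}, \eqref{T} and \eqref{B}. The result is
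\begin{equation}\label{eig}
\int\Lambda_{\delta^2}ADw\cdot Dv=(\lambda^{-1}-1)\sum_{z,j}m_j\,\ell_{z,j}(w)\,\ell_{z,j}(v),
\end{equation}
where $m_j=\delta^2$ for $j\le N_1$ and $m_j=1$ otherwise.

\medskip\noindent{\bf Step 3: proof of (i).}
Take $\zeta=\theta_0$ and $v=\chi\overline w$ in \eqref{eig}. This gives
\[
\int_Y\Lambda_{\delta^2}ADw\cdot D\overline w=(\lambda^{-1}-1)\sum_jm_j|\ell_{0,j}(w)|^2 .
\]
The sum is positive. Since $d_G(\theta_0)>0$ for all $G\in\mathcal G_*$, Lemma \ref{BK} shows that it is at most $C$ times the left-hand side. Thus $\lambda^{-1}-1\ge c$. All eigenvalues of $\widehat\Gamma(\theta_0)$ therefore lie in $[0,1-c]$, and $P(\theta_0)\ge c$. By continuity this holds for $t=0$ as well.

\medskip\noindent{\bf Step 4: proof of (ii).}
If $t>0$ and $P(\zeta)=0$, then \eqref{eig} with $\lambda=1$ provides a nonzero Bloch solution. If also $|\zeta-\theta|<c\rho(\theta)$ with $c$ small, then $\rho(\operatorname{Re}\zeta)\ge\rho(\theta)/2>0$ and $|\operatorname{Im}\zeta|\le\e_0\rho(\operatorname{Re}\zeta)$. This contradicts Lemma \ref{free}. The case $t=0$ follows from Hurwitz's theorem, because $\rho$ is smallest when $\delta=\infty$, and the limit $P$ is not identically zero by (i).
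\end{proof}

\section{Large-scale estimates}\label{S5}

We first show that $P$ behaves like a polynomial of bounded degree.

\begin{lemma}\label{poly}
There is $\nu>0$, independent of $\delta$, such that for all $\theta\in\R^d$ with $\rho(\theta)>0$,
\begin{align}
&c|P(\theta)|\le|P(\zeta)|\le C|P(\theta)|&&\text{for }\zeta\in\C^d,\ |\zeta-\theta|\le c\rho(\theta),\label{Pa}\\
&|P(\theta+\xi)|\le C\big(1+|\xi|/\rho(\theta)\big)^\nu|P(\theta)|&&\text{for }\xi\in\R^d.\label{Pb}
\end{align}
Moreover, $|P(\theta)|\ge c\rho(\theta)^\nu$.
\end{lemma}

\begin{proof}
Let $s_0=c_1/2$ and $M(s)=\max_{|\zeta-\theta|\le s}|P(\zeta)|$ for $0<s\le s_0$. We have $M(s_0/2)\ge c$, uniformly in $\theta$. Otherwise, by periodicity and Montel's theorem, a sequence of periodic functions satisfying Theorem \ref{ann}(i) would converge to a function that vanishes on a ball but not at $\theta_0$.

By Hadamard's three circles theorem, applied on complex lines through $\theta$, $\log M$ is a convex function of $\log s$. Since $M(s_0)\le CM(s_0/2)$, it follows that
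\begin{equation}\label{dbl}
M(s')\le C(s'/s)^\nu M(s)\qquad\text{for }0<s\le s'\le s_0 .
\end{equation}
Take $s=c\rho(\theta)$, with $c$ so small that $2s\le s_0$ and $P$ has no zeros in $|\zeta-\theta|<2s$. In this ball $\log(M(2s)/|P|)$ is nonnegative and harmonic. By \eqref{dbl}, its minimum over $|\zeta-\theta|\le s$ is at most $C$. Harnack's inequality now gives \eqref{Pa}, and in particular $M(s)\le C|P(\theta)|$.

Combined with \eqref{dbl}, this gives \eqref{Pb} for $|\xi|\le s_0$. For larger $\xi$, use $|P|\le C\le C'M(s_0)$. The last assertion follows from \eqref{Pb} with $\theta+\xi\in\theta_0+2\pi\Z^d$ and $|\xi|\le C$.
\end{proof}

\begin{thm}\label{MV}
For $1\le\delta\le\infty$ and $R\ge C$ there are scalars $K(z)$, $z\in\Z^d$, with
\begin{equation}\label{K}
\sum_z|K(z)|^2\le CR^{-d}\min(R,\delta)^{d-k(F)},
\end{equation}
such that every solution $u\in H^1(Q_R;\R^d)$ of $\mathcal L_\delta(u)=0$ in $Q_R$ satisfies
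\begin{equation}\label{mv}
\Big\|u-\sum_{z\in\Z^d\cap Q_{R/2}}K(z)\,u(\cdot-z)\Big\|_{H^1(Y)}\le Ce^{-cR}\|u\|_{H^1(Q_R)} .
\end{equation}
\end{thm}

\begin{proof}
Let $m=1/P$ on $\{\theta\in\R^d:\rho(\theta)>1/R\}$, and $m=0$ elsewhere. By Lemma \ref{poly}, $|m|\le CR^\nu$. Fix $\varphi_0\in C_0^\infty(Q_{1/4})$ equal to $1$ near the origin, and write $\varphi_0(x)=\int\Psi(\xi)e^{-i\xi\cdot x}\,d\xi$. The Schwartz function $\Psi$ has integral $1$, and all its moments of positive order vanish. Define
\[
\mu(z)=\varphi_0(z/R)\,(2\pi)^{-d}\int_{\mathbb T}m(\theta)e^{i\theta\cdot z}\,d\theta,\qquad K=\mathbf 1_{\{0\}}-\mu*p .
\]
Then $\mu$ is supported in $Q_{R/4}$, $\sum|\mu(z)|\le CR^{\nu+d}$, and
\begin{equation}\label{Khat}
\widehat K(\theta)=1-\int_{\R^d}\Psi(\xi)\,P(\theta)\,m(\theta+\xi/R)\,d\xi .
\end{equation}

We claim that
\begin{equation}\label{Kb}
|\widehat K(\theta)|\le C\big(1+R\rho(\theta)\big)^{-d}.
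\end{equation}
If $m(\theta+\xi/R)\ne0$, we may apply \eqref{Pb} with center $\theta+\xi/R$. This gives
\begin{equation}\label{grow}
|P(\theta)\,m(\theta+\xi/R)|\le C(1+|\xi|)^\nu\qquad\text{for all }\theta,\xi\in\R^d,
\end{equation}
so $\widehat K$ is bounded.

Now suppose that $\tau=R\rho(\theta)\ge2$. By \eqref{Pa}, the function $\xi\mapsto P(\theta)/P(\theta+\xi/R)$ is holomorphic and bounded by $C$ in the complex ball $|\xi|<c\tau$, where we take $c<1/2$. For real $\xi$ in this ball it coincides with $P(\theta)m(\theta+\xi/R)$. Let $\Pi$ be its Taylor polynomial of degree $d-1$ at the origin. Then $\Pi(0)=1$, and the coefficients of $\Pi$ are bounded by $C$. Using Cauchy's estimates for $|\xi|\le c\tau/2$, and \eqref{grow} for $|\xi|>c\tau/2$, we obtain
\[
|P(\theta)m(\theta+\xi/R)-\Pi(\xi)|\le C\tau^{-d}(1+|\xi|)^{\nu+2d}\qquad\text{for all }\xi\in\R^d .
\]
Since $\int\Psi\,\Pi=1$, \eqref{Kb} follows from \eqref{Khat}.

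By Parseval's identity, \eqref{Kb} and \eqref{meas},
\[
\sum_z|K(z)|^2\le C\sum_{j\ge0}2^{-2dj}\,|\{\theta\in\mathbb T:\rho\le2^j/R\}|\le CR^{-d}\min(R,\delta)^{d-k(F)} .
\]
This is \eqref{K}.

Finally, let $v$ be given by Theorem \ref{ann}(iii). We have $v-K*v=\mu*(p*v)$, and the $H^1(Y)$ norm of this function is at most $CR^{\nu+d}e^{-cR}\|u\|_{H^1(Q_R)}$. For $z\notin Q_{R/2}$ we have $|K(z)|=|\mu*p(z)|\le CR^{\nu+d}e^{-c|z|}$, so these terms of $K*v$ make a contribution of the same order. After decreasing $c$, we obtain \eqref{mv}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T1}]
The estimates are trivial when $R\le C$ or $r\ge R/4$. Let $R$ be large. Subtract from $u$ its mean over $Q_R$, so that $\|u\|_{H^1(Q_R)}\le CR\|\nabla u\|_{L^2(Q_R)}$. By \eqref{mv}, the Cauchy inequality and \eqref{K},
\[
\int_Y|\nabla u|^2\le C\Big(\sum_z|K(z)|^2+R^2e^{-cR}\Big)\int_{Q_R}|\nabla u|^2\le C\min(R,\delta)^{d-k}\fint_{Q_R}|\nabla u|^2 .
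\]
If we subtract instead a suitable rigid displacement, Korn's inequality gives $\|u\|_{H^1(Q_R)}\le CR\|Du\|_{L^2(Q_R)}$, and we get the same estimate for $Du$.

For $1\le r\le R/4$, cover $Q_r$, up to a null set, by at most $Cr^d$ cells $Y+z$ with $z\in\Z^d$ and $Q(z,R/2)\subset Q_R$. Apply the estimates just proved to $u(\cdot+z)$ in $Q_{R/2}$, and sum over $z$.
\end{proof}

\section{Lower bounds}\label{S6}

The idea is to slide one stiff component along one of its periods. Over distances smaller than $c\delta$, the soft phase is too weak to pull it back.

\begin{proof}[\bf Proof of Theorem \ref{T2}]
Choose $G\in\mathcal G$ of rank $k$. Let $z_1$ be the first basis vector of $L_G$, and fix $b\in\Z^d\setminus L_G$. The function $w=\psi_Gz_1$ equals $z_1$ in $G$ and vanishes in the other components of $F$. Since $G\subset L_G+Q_C$, we have $\int_{Q_{4R}}|\nabla w|^2\le CR^k$.

Let $u$ minimize $\int_{Q_{4R}}\Lambda_{\delta^2}ADu\cdot Du$ in $w+H_0^1(Q_{4R};\R^d)$. If $\delta=\infty$, minimize the integral over $\omega$ under the constraint $Du=0$ in $F$. Then $\mathcal L_\delta(u)=0$ in $Q_{4R}$, and the energy of $u$ is at most that of $w$, which is at most $CR^k$. Extend $v=u-w$ by zero. The energy bound and the first Korn inequality give
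\begin{equation}\label{low}
\int_{Q_{4R}}|\nabla u|^2\le CR^k,\qquad\int_F|Dv|^2\le C\delta^{-2}R^k .
\end{equation}

For $z\in\Z^d$, let $\alpha(z)=\fint_{B_G+z}z_1\cdot v$. Every $\phi\in\mathcal R$ satisfies $z_1\cdot(\phi(x+z_1)-\phi(x))=0$. So \eqref{Korn} gives
\[
|\alpha(z+z_1)-\alpha(z)|\le C\|Dv\|_{L^2(W_G+z)} .
\]
The sets $W_G+z$ lie in $F$ and have bounded overlap, and $\alpha$ is supported in $Q_{5R}$ when $R$ is large. The discrete Poincar\'e inequality along the lines $z+\Z z_1$, together with \eqref{low}, yields
\[
\sum_z|\alpha(z)|^2\le CR^2\int_F|Dv|^2\le C(R/\delta)^2R^k .
\]
The set $L_G\cap Q_R$ has at least $cR^k$ points. Hence, if $R/\delta$ is small enough, one of these points $z$ satisfies $|\alpha(z)|,\ |\alpha(z+b)|,\ |\alpha(z-b)|\le1/4$.

Let $\beta(z)=\fint_{B_G+z}z_1\cdot u$. The ball $B_G+z$ lies in $G$, while the balls $B_G+z\pm b$ lie in other components. Therefore
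\[
|\beta(z+b)-2\beta(z)+\beta(z-b)|\ge2|z_1|^2-1\ge1 .
\]
This second difference does not change when a rigid displacement is subtracted from $u$. By Korn's inequality, $\int_{Q(z,C)}|Du|^2\ge c$. Thus $\int_{Y+z'}|Du|^2\ge c$ for some $z'\in\Z^d$ with $|z'-z|\le C$. For large $R$ we have $Q(z',R)\subset Q_{4R}$, and $u(\cdot+z')$ is the required solution.
\end{proof}

\section{Measurable coefficients}\label{S7}

In this section $C$ and $c$ depend only on $d$, and a solution means a weak solution of $\operatorname{div}(A\nabla u)=0$. We normalize $\kappa_1=1$ and write $\kappa_2=\delta^2$. Then $|ADu|^2\le\delta^2ADu\cdot Du$. The balls $B_R$ are centered at the origin. The two lemmas below do not use periodicity.

\begin{lemma}\label{count}
Let $V\subset H^1(B_R;\R^d)$ be a space of solutions of dimension $N\ge2d$ that contains no nonzero constant. Suppose that, for some $\lambda>0$,
\[
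\int_{B_{R/2}}ADu\cdot Du\ge\lambda\int_{B_R}|\nabla u|^2\qquad\text{for all }u\in V .
\]
Then $\lambda\le C\delta^2N^{-2/(d-1)}$.
\end{lemma}

\begin{proof}
By rescaling we may assume that $R=1$. Let $u_1,\dots,u_N$ be a basis of $V$ that is orthonormal for $\int_{B_1}\nabla u\cdot\nabla v$. For $1/2\le r\le1$, set
\[
\mathsf E_{ij}(r)=\int_{B_r}ADu_i\cdot Du_j,\qquad f(r)=\tr\mathsf E(r)^{-1},\qquad h(r)=\sum_i\int_{\partial B_r}|\nabla u_i|^2 .
\]
Since $\mathsf E(r)\ge\lambda I$, the function $f$ is absolutely continuous and $0<f\le N/\lambda$. Also $\int_{1/2}^1h\le N$. The functions $f$ and $h$ do not change under an orthogonal change of basis.

For almost every $r$, all elements of $V$ restrict to $H^1(\partial B_r)$, and testing with radial cut-off functions gives
\[
\mathsf E_{ij}(r)=\int_{\partial B_r}u_i\cdot(ADu_j)n,\qquad n=x/|x| .
\]
Fix such an $r$, and let $v_j=\sum_l(\mathsf E(r)^{-1})_{jl}u_l$. Then $\int_{\partial B_r}u_j\cdot(ADv_j)n=1$ for each $j$, and
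\[
\sum_j\int_{\partial B_r}|ADv_j|^2\le\delta^2\sum_j\int_{\partial B_r}ADv_j\cdot Dv_j=\delta^2\tr(\mathsf E^{-1}\mathsf E'\mathsf E^{-1})=-\delta^2f'(r).
\]

For this $r$, we may choose the orthonormal basis so that $u_1,\dots,u_{\lceil N/2\rceil}$ are orthogonal in $L^2(\partial B_r;\R^d)$ to the first $\lfloor N/2\rfloor$ eigenfunctions of the Laplace--Beltrami operator, acting componentwise. The next eigenvalue is at least $cN^{2/(d-1)}$. Hence
\[
\|u_j\|_{L^2(\partial B_r)}\le CN^{-1/(d-1)}\|\nabla u_j\|_{L^2(\partial B_r)}\qquad\text{for }j\le\lceil N/2\rceil .
\]
It follows that
\[
\frac N2\le\sum_{j\le\lceil N/2\rceil}\int_{\partial B_r}u_j\cdot(ADv_j)n\le C\delta N^{-1/(d-1)}h(r)^{1/2}(-f'(r))^{1/2}.
\]
The two ends of this inequality do not depend on the basis. Integrating over $1/2<r<1$ and using the Cauchy inequality, we obtain $N\le C\delta N^{-1/(d-1)}N^{1/2}(N/\lambda)^{1/2}$, as required.
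\end{proof}

Fix one of the three densities $e$ of Theorem \ref{T3}. Let $\mathcal H_R$ be the Hilbert space of solutions in $H^1(B_R;\R^d)$ with norm $(\int_{B_R}e(u))^{1/2}$. We take it modulo constants if $e(u)=|\nabla u|^2$, and modulo $\mathcal R$ otherwise. By Korn's inequality, we can choose representatives linearly so that
\begin{equation}\label{rep}
\int_{B_R}|\nabla u|^2\le C\int_{B_R}e(u).
\end{equation}

\begin{lemma}\label{HS}
If $\{u_j\}$ is an orthonormal basis of $\mathcal H_R$, then
\[
\sum_j\int_{B_{R/2^d}}e(u_j)\le C\delta^{d-1}.
\]
\end{lemma}

\begin{proof}
The restriction $\mathcal H_R\to\mathcal H_{R/2}$ is a contraction. It is compact by Caccioppoli's inequality and Rellich's theorem. Let $s_1\ge s_2\ge\dots$ be its singular values. Suppose that $j\ge d^2+2d$ and $s_j>0$. In the span of the first $j$ singular vectors, let $V$ be the subspace defined by
\[
\int_{B_{R/2}}\big(\nabla u-(\nabla u)^T\big)=0 .
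\]
Then $\dim V\ge j-d^2$. For $u\in V$, Korn's inequality in $B_{R/2}$ and \eqref{rep} give
\[
\int_{B_{R/2}}ADu\cdot Du\ge c\int_{B_{R/2}}e(u)\ge cs_j^2\int_{B_R}e(u)\ge cs_j^2\int_{B_R}|\nabla u|^2 .
\]
By Lemma \ref{count}, $s_j\le C\delta j^{-1/(d-1)}$. This bound also holds for the remaining $j$, since $s_j\le1\le\delta$.

The restriction $S:\mathcal H_R\to\mathcal H_{R/2^d}$ is a product of $d$ operators of this kind. The inequality $s_{i+j-1}(S_1S_2)\le s_i(S_1)s_j(S_2)$ gives
\[
s_{d(j-1)+1}(S)\le\min\big\{1,\ (C\delta^{d-1}/j)^{d/(d-1)}\big\}.
\]
Hence $\sum_js_j(S)^2\le C\delta^{d-1}$. This sum is the squared Hilbert--Schmidt norm of $S$, which is the quantity to be estimated.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T3}]
For $R\ge C$, the ball $B_{R/2^d}$ contains at least $cR^d$ cells $Y+z$, $z\in\Z^d$. By Lemma \ref{HS}, one of these cells satisfies
\[
\sum_j\int_{Y+z}e(u_j)\le C\delta^{d-1}R^{-d}.
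\]
Expanding in the basis $\{u_j\}$ and using the Cauchy inequality, we see that every solution $w\in H^1(B_R;\R^d)$ satisfies
\[
\int_{Y+z}e(w)\le C\delta^{d-1}R^{-d}\int_{B_R}e(w).
\]
Now let $u\in H^1(B_{2R};\R^d)$ be a solution. By periodicity, $w=u(\cdot-z)$ is a solution in $B_R$. Therefore
\[
\int_Ye(u)\le C\delta^{d-1}R^{-d}\int_{B_{2R}}e(u).
\]
The covering argument at the end of the proof of Theorem \ref{T1} converts this into the stated estimate on cubes.
\end{proof}

\end{document}
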